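\documentclass[11pt,letterpaper]{amsart}

\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{font=\normalfont}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathbb Z_{\geq0}[v^{\pm1}]}
\newcommand{\PP}{\mathsf P}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\lc}{\leq_{\mathrm{coeff}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\row}{row}

\title[The degree of a typical Kazhdan--Lusztig polynomial]
{The Degree of the Kazhdan--Lusztig Polynomial \(P_{\mathrm{id},w}\) for Almost All Permutations}
\author{Claude}
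\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the degree of the Kazhdan--Lusztig polynomial \(P_{\id,w}(q)\) of a typical permutation to second order. If \(w\) is uniformly distributed in \(S_n\) and \(\ell(w)\) is its length, then
\[
    \deg P_{\id,w}=\frac{\ell(w)}2-\Bigl(\frac{64}{27\pi^2}+o(1)\Bigr)n^{3/2}
\]
in probability. Thus Lusztig's bound in terms of the \(a\)-function, which is an equality only for involutions, is asymptotically sharp for almost all permutations, and the degree satisfies a central limit theorem. We also prove the optimal lower bound
\[
    2\deg P_{\id,w}\geq \ell(w)-(k-1)n+\binom k2
\]
for every \(w\in S_n\) whose longest decreasing subsequence has length \(k\).
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

For \(w\in S_n\), the Kazhdan--Lusztig polynomial \(P_{\id,w}(q)\) of~\cite{KL79} is the Poincar\'e polynomial of the local intersection cohomology of the Schubert variety \(X_w\) at its most singular point~\cite{KL80}. Its constant term is one, and for \(w\neq\id\) its degree is less than \(\ell(w)/2\). A basic problem is to read off from \(w\) which powers of \(q\) occur.

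Complete answers are known for special families. The polynomial equals \(1\) exactly when \(w\) avoids \(3412\) and \(4231\)~\cite{LS90}, and Lascoux computed it for all \(w\) avoiding \(3412\)~\cite{Las95}. Woo found it when \(P_{\id,w}(1)=2\)~\cite{Woo09}. Burrull, Li and Zeng did so when \(P_{\id,w}(1)=3\) and \(X_w\) has irreducible singular locus~\cite{BLZ26}. For arbitrary \(w\), Gaetz and Gao identified the \emph{smallest} positive exponent~\cite{GG24}.

Each of these families contains a vanishing proportion of \(S_n\), and the smallest positive exponent is \(1\) for almost all \(w\). Lacabanne, Tubbenhauer and Vaz asked how Kazhdan--Lusztig polynomials are distributed for fixed \(n\), and studied the question by computer for \(n\leq11\)~\cite{LTV24}. This paper answers it for the \emph{largest} exponent.

It is convenient to measure the degree by Lusztig's function
\[
    \Delta(w):=\ell(w)-2\deg P_{\id,w}.
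\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let \(w\) be uniformly distributed in \(S_n\), and set \(\kappa:=128/(27\pi^2)\). As \(n\to\infty\),
\[
    \frac{\Delta(w)}{n^{3/2}}\longrightarrow\kappa
\]
in probability and in mean. Consequently,
\[
    \frac{\deg P_{\id,w}-n^2/8}{n^{3/2}}
\]
converges in distribution to a normal law with mean \(-64/(27\pi^2)\) and variance \(1/144\).
\end{theorem}

The second result holds for every permutation.

\begin{theorem}\label{thm:all}
Let \(w\in S_n\), and let \(k\) be the length of its longest decreasing subsequence. Then
\[
    \Delta(w)\leq(k-1)n-\binom k2.
\]
For all \(1\leq k\leq n\), equality holds for some such \(w\).
\end{theorem}

The third says that almost every exponent below the degree occurs. We write \([q^j]f\) for the coefficient of \(q^j\) in \(f\).

\begin{theorem}\label{thm:support}
Let \(w\) be uniformly distributed in \(S_n\). With probability tending to one,
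\[
    [q^j]P_{\id,w}(q)>0
    \qquad\text{for all }0\leq j\leq\deg P_{\id,w}-405\,n^{3/2}.
\]
\end{theorem}

The closest earlier result is an inequality in the opposite direction. For a partition \(\lambda\), put \(a(\lambda):=\sum_i(i-1)\lambda_i\). Let \(\lambda(w)\) be the Robinson--Schensted shape of \(w\). Then \(a(w):=a(\lambda(w))\) is Lusztig's \(a\)-function on \(S_n\).

\begin{theorem}[{\cite[Section~1]{Lus87}}]\label{thm:Lusztig}
For every \(w\in S_n\) we have \(\Delta(w)\geq a(w)\), with equality if and only if \(w\) is an involution.
\end{theorem}

The two sides can be far apart: for \(w=23\cdots n1\) they are \(n-1\) and \(1\). Romik showed that \(a(w)/n^{3/2}\to\kappa\) in probability~\cite{Rom05}. The content of Theorem~\ref{thm:main} is therefore the matching upper bound, \(\Delta(w)\leq(1+o(1))a(w)\) for almost all \(w\). We do not obtain a rate of convergence.

Since \(a(w)\geq\binom k2\), Theorems~\ref{thm:all} and~\ref{thm:Lusztig} also give a criterion for arbitrary sequences \(w_n\in S_n\). We have \(\deg P_{\id,w_n}=\ell(w_n)/2-o(n^2)\) if and only if the longest decreasing subsequence of \(w_n\) has length \(o(n)\).

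In representation-theoretic terms, \(\Delta(w)\) is the first layer of the Jantzen filtration of the Verma module \(M(0)\) of \(\mathfrak{sl}_n\) that contains \(L(w\cdot0)\)~\cite{BB93}. The filtration has \(\binom n2+1\) layers. By Theorem~\ref{thm:main}, almost all simple modules of the block make their first appearance at depth \((\kappa+o(1))n^{3/2}\).

\subsection*{Overview of the proof}
We let the Kazhdan--Lusztig basis element \(C_w\) act on words of length \(n\), whose letters we call colors. The entries of its matrix are Laurent polynomials with nonnegative coefficients, and we keep track of their lowest exponents. Three properties are established in Section~\ref{sec:words}:

\begin{enumerate}[label=\textnormal{(E\arabic*)},ref=\textnormal{(E\arabic*)},leftmargin=*]
    \item\label{E1} Every nonzero diagonal entry gives an upper bound for \(\Delta(w)\).
    \item\label{E2} The entry indexed by the two Robinson--Schensted tableaux of \(w\) has lowest exponent \(-a(w)\).
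    \item\label{E3} If some entry with \(k\) colors is nonzero, then so is a diagonal entry with \(k\) colors.
\end{enumerate}

Theorem~\ref{thm:all} follows from~\ref{E1} and~\ref{E3} (Section~\ref{sec:all}). For Theorem~\ref{thm:main}, the entry in~\ref{E2} has the right exponent but is not diagonal. We group the rows of the tableaux into a bounded number of bands and apply~\ref{E3} inside each band, which costs little (Proposition~\ref{prop:bands}). This requires each band to occupy nearly the same places in the two words. To arrange that, we first set aside a small proportion of the points of \(w\), and afterwards distribute them among the bands by solving a flow problem (Section~\ref{sec:random}). Theorem~\ref{thm:support} is proved in Section~\ref{sec:support}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{The Hecke algebra}

Put \([n]:=\{1,\ldots,n\}\) and \(s_i:=(i,i+1)\). Permutations are composed as functions. The \emph{points} of \(w\) are the pairs \((i,w(i))\), with \emph{position} \(i\) and \emph{value} \(w(i)\). The \emph{pattern} of a set of points is the permutation with the same relative order.

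Let \(\HH\) be the Hecke algebra of \(S_n\) over \(\mathbb Z[v^{\pm1}]\), with standard basis \(H_x\) and relation \(H_s^2=1+(v^{-1}-v)H_s\). Its Kazhdan--Lusztig basis is
\[
    C_w=\sum_{x\leq w}h_{x,w}H_x,
    \qquad
    h_{x,w}:=v^{\ell(w)-\ell(x)}P_{x,w}(v^{-2}).
\]
Thus \(C_s=H_s+v\), and \(h_{x,w}\in v\mathbb Z_{\geq0}[v]\) for \(x<w\). By the Kazhdan--Lusztig recursion, each \(C_w\) is a noncommutative polynomial in the \(C_s\) with integer coefficients.

For a Laurent polynomial \(f\), let \(\val f\) be its lowest exponent, with \(\val0=\infty\). We write \(f\lc g\) when \(g-f\) has nonnegative coefficients.

\begin{definition}
A nonzero element \(X\in\HH\) is \emph{positive} if its coefficients in the basis \(C_w\) lie in \(\NN\). Let \(\tau(X)\) be the coefficient of \(H_{\id}\) in \(X\), and set \(\Delta(X):=\val\tau(X)\).
\end{definition}

In particular, \(\Delta(C_w)=\Delta(w)\). Products of positive elements are positive. We will use the monotonicity theorem~\cite[Corollary~4]{Ir88}:
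\begin{equation}\label{eq:monotone}
    P_{x,w}(q)\lc P_{\id,w}(q)\qquad\text{for all }x\leq w.
\end{equation}

\begin{lemma}\label{lem:lipschitz}
If \(X\) is positive and \(s\) is a simple reflection, then \(\Delta(XC_s)\) and \(\Delta(C_sX)\) are at least \(\Delta(X)-1\).
\end{lemma}

\begin{proof}
It suffices to treat \(X=C_w\). We have \(\tau(C_wC_s)=\tau(C_sC_w)=vh_{\id,w}+h_{s,w}\), and \(\val h_{s,w}\geq\Delta(w)-1\) by~\eqref{eq:monotone}.
\end{proof}

The main geometric input is the following case of a theorem of Grojnowski and Haiman; see also~\cite[Section~4]{BMS26}.

\begin{theorem}[{\cite[Theorem~3.2 and Corollary~3.9]{GH07}}]\label{thm:GH}
Let \(W'\subseteq S_n\) be a standard parabolic subgroup, and let \(U\) be the set of minimal-length representatives of \(S_n/W'\). For \(w\in S_n\) and \(u\in U\), the coefficients of \(C_wH_u\) in the basis \(\{H_{u'}C_y:u'\in U,\ y\in W'\}\) lie in \(\NN\).
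\end{theorem}

\subsection{Cells and tableaux}

Let \(\PP(w)\) and \(\QQ(w)\) be the insertion and recording tableaux of \(w\). Their number of rows is the length of the longest decreasing subsequence of \(w\). Write \(\trianglelefteq\) for the dominance order, so that \(\nu\trianglelefteq\lambda\) implies \(a(\nu)\geq a(\lambda)\). Define \(\gamma_{x,y}^z\) by
\[
    C_xC_y=\sum_z\gamma_{x,y}^zC_z.
\]
We collect the standard facts on cells of \(S_n\) from \cite[Theorem~1.4]{KL79}, \cite{Gec06}, and \cite[Chapters~13--15 and Proposition~18.4]{Lus03}.

\begin{theorem}\label{thm:cells}
Let \(x,y,z\in S_n\).
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
    \item\label{cells:order} If \(\gamma_{x,y}^z\neq0\), then \(\lambda(z)\trianglelefteq\lambda(x)\) and \(\lambda(z)\trianglelefteq\lambda(y)\). If moreover the three shapes are equal, then \(\PP(z)=\PP(x)\) and \(\QQ(z)=\QQ(y)\).
    \item\label{cells:a} We have \(\val\gamma_{x,y}^z\geq-a(z)\). Equality holds if \(\QQ(x)=\PP(y)\), \(\PP(z)=\PP(x)\) and \(\QQ(z)=\QQ(y)\).
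    \item\label{cells:modules} Fix a standard tableau of shape \(\nu\), and let \(y,z\) range over the permutations with this recording tableau. Then \(C_x\mapsto(\gamma_{x,y}^z)_{z,y}\) is an irreducible representation \(M^\nu\) of \(\HH\) over \(\mathbb Q(v)\). At \(v=1\) it becomes the Specht module of the conjugate partition of \(\nu\).
\end{enumerate}
\end{theorem}

In particular,
\begin{equation}\label{eq:kills}
    C_x\text{ acts as zero on }M^\nu\text{ unless }\nu\trianglelefteq\lambda(x).
\end{equation}
We also need the description of the Kazhdan--Lusztig basis in the Temperley--Lieb algebra.

\begin{theorem}[{\cite[Theorem~3.8.2]{FG97}}]\label{thm:FG}
Modulo the ideal generated by the elements \(C_{s_is_{i+1}s_i}\), the element \(C_y\) is zero if \(y\) contains \(321\), and is otherwise the product of the \(C_s\) along a reduced word for \(y\).
\end{theorem}

\subsection{Plancherel growth}\label{subsec:plancherel}

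The \emph{row word} \(\row(T)\) of a standard tableau \(T\) is the word whose \(t\)-th letter is the index of the row containing \(t\).

The \emph{Plancherel growth process} is the sequence \(\lambda^1\subset\lambda^2\subset\cdots\) of Robinson--Schensted shapes of the initial segments of a sequence of independent uniform variables. Let \(r_t\) be the row of its \(t\)-th box. If \(w\) is uniform in \(S_N\), then each of \(\row(\PP(w))\) and \(\row(\QQ(w))\) is distributed as \(r_1\cdots r_N\). The \emph{content} of a box is its column index minus its row index.

\begin{theorem}\label{thm:plancherel}
The Plancherel growth process has the following properties.
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
    \item\label{pl:shape} \textup{(\cite{LoS77,VK77}; see \cite[Chapter~1]{Rom15}.)} There is a continuous weakly decreasing function \(\Omega\) on \([0,\infty)\), with \(\Omega(0)=2\) and \(\Omega=0\) on \([2,\infty)\), such that almost surely \(\lambda^t_{\lceil y\sqrt t\,\rceil}/\sqrt t\to\Omega(y)\) for all \(y>0\).
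    \item\label{pl:kerov} \textup{(\cite{Ker93}.)} Consider the conditional law, given the first \(t\) steps, of the content of the next box divided by \(\sqrt t\). Almost surely it converges weakly to the semicircle law on \([-2,2]\).
    \item\label{pl:romik} \textup{(\cite{Rom05}.)} We have \(a(\lambda^t)/t^{3/2}\to\kappa\) in probability.
\end{enumerate}
\end{theorem}

We say that an event holds \emph{with high probability} if its probability tends to one as \(n\to\infty\). Suppose that each point of a uniform \(w\in S_n\) is retained independently with probability \(\varepsilon\in(0,1]\). The probability that the retained points contain a decreasing subsequence of length \(j\) is at most
\begin{equation}\label{eq:lds}
    \frac{\varepsilon^j}{j!}\binom nj\leq\Bigl(\frac{e^2\varepsilon n}{j^2}\Bigr)^j.
\end{equation}
For fixed \(\varepsilon\), with high probability there is none longer than \(3\sqrt{\varepsilon n}\).

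\section{The action on words}\label{sec:words}

This section establishes \ref{E1}, \ref{E2} and~\ref{E3}. They are Lemmas~\ref{lem:diagonal}, \ref{lem:leading} and~\ref{lem:periodic}.

A \emph{word} is a sequence \(c=c_1\cdots c_n\) of rational numbers, called \emph{colors}. The group \(S_n\) acts by \((u\cdot c)_{u(i)}=c_i\). The algebra \(\HH\) acts on the free \(\mathbb Z[v^{\pm1}]\)-module on all words by
\begin{equation}\label{eq:action}
    C_{s_i}c=
    \begin{cases}
        s_i\cdot c+v\,c,&c_i>c_{i+1},\\
        s_i\cdot c+v^{-1}c,&c_i<c_{i+1},\\
        0,&c_i=c_{i+1}.
    \end{cases}
\end{equation}
Thus \(H_{s_i}c=s_i\cdot c\) when \(c_i>c_{i+1}\). For \(X\in\HH\), let \(X[d,c]\) be the coefficient of the word \(d\) in \(Xc\). It depends only on the relative order of the colors. Note that \(C_y\) kills constant words for \(y\neq\id\).

Let \(V(c)\) be the span of the rearrangements of \(c\). This is a parabolic module in the sense of Deodhar~\cite{Deo87}. It is generated by the weakly decreasing rearrangement of \(c\), and is induced from the character \(H_s\mapsto-v\) of the Hecke algebra of its stabilizer. Let \(\mu_p\) be the multiplicity of the color \(p\) in \(c\), and let \(\mu\) be the partition formed by these numbers. By Young's rule and Theorem~\ref{thm:cells}\ref{cells:modules},
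\begin{equation}\label{eq:young}
    \text{every constituent \(M^\nu\) of \(V(c)\) satisfies }\nu\trianglerighteq\mu.
\end{equation}
If \(c\) uses at most \(k\) colors, then
\begin{equation}\label{eq:amu}
    a(\mu)=\sum_{p<p'}\min\{\mu_p,\mu_{p'}\}\leq\frac{(k-1)n}2.
\end{equation}

\subsection{Restriction to bands}

\begin{definition}
A system of \emph{bands} is a partition of a finite set of colors into intervals \(B_1<\cdots<B_m\) of that set. For a word \(c\) in these colors, the \emph{band word} \(\bar c\) is obtained by replacing each letter with the index of its band. We write \(c^j\) for the subword formed by the letters in \(B_j\).
\end{definition}

The next proposition is a graded form of the positivity behind the pattern inequality of Billey and Braden~\cite{BBr03}.

\begin{proposition}\label{prop:restriction}
Let \(X\) be positive. Fix band words \(\bar c\) and \(\bar d\) in each of which \(j\) occurs \(n_j\) times.
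\begin{enumerate}[label=(\roman*),ref=(\roman*)]
    \item\label{res:formula} There are \(g_y\in\NN\), indexed by \(y=(y_1,\ldots,y_m)\in\prod_jS_{n_j}\), such that for all words \(c,d\) with these band words,
    \begin{equation}\label{eq:restriction}
        X[d,c]=\sum_yg_y\prod_{j=1}^mC_{y_j}[d^j,c^j].
    \end{equation}
    \item\label{res:pattern} Suppose that \(X=C_w\) and \(\bar d=w\cdot\bar c\). Let \(y_j\) be the pattern of the points \((i,w(i))\) with \(\bar c_i=j\). Then \(g_y=1\).
\end{enumerate}
\end{proposition}

\begin{proof}
Let \(W'=S_{n_m}\times\cdots\times S_{n_1}\), and let \(c^\flat\) be the concatenation \(c^m\cdots c^1\). There is a unique minimal coset representative \(u\), depending only on \(\bar c\), with \(c=u\cdot c^\flat\). Along a reduced word for \(u\), each step moves a letter to the right past a letter of a lower band. Hence \(c=H_uc^\flat\). Define \(u'\) in the same way from \(\bar d\).

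Let \(g_y\) be the coefficient of \(H_{u'}C_y\) in \(XH_u\). It lies in \(\NN\) by Theorem~\ref{thm:GH}. Applying the expansion of \(XH_u\) to \(c^\flat\) and taking the coefficient of \(d\) gives~\eqref{eq:restriction}.

For~\ref{res:pattern}, we have \(wu=u'y\). The product \(H_xH_u\) equals \(H_{xu}\) plus a combination of the \(H_{x'u}\) with \(x'<x\). Therefore
\begin{equation}\label{eq:triangular}
    C_wH_u\in H_{wu}+\sum_{x<w}\mathbb Z[v^{\pm1}]H_{xu}.
\end{equation}
If \(y'>y\) in \(W'\), then \(u'y'u^{-1}>w\). Indeed, \(y'\) is reached from \(y\) by repeatedly transposing a non-inverted pair inside a block. Since \(u\) and \(u'\) are increasing on blocks, each step also transposes a non-inverted pair of the large permutation.

By~\eqref{eq:triangular}, no \(H_{u'y'}\) with \(y'>y\) occurs in \(C_wH_u\). Descending induction gives \(g_{y'}=0\) for all \(y'>y\). So \(g_y\) is the coefficient of \(H_{wu}\), which is \(1\).
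\end{proof}

\begin{lemma}\label{lem:entries}
The entries \(C_w[d,c]\) have the following properties.
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
    \item\label{ent:positive} They lie in \(\NN\). A nonzero entry stays nonzero when the same permutation of the colors is applied to \(c\) and \(d\).
    \item\label{ent:reverse} Reversing the order of the colors replaces \(v\) by \(v^{-1}\).
    \item\label{ent:bound} Every exponent of \(C_w[d,c]\) lies between \(-a(\mu)\) and \(a(\mu)\), where \(\mu\) records the multiplicities of the colors of \(c\).
\end{enumerate}
\end{lemma}

\begin{proof}
Positivity is~\eqref{eq:restriction} with one color in each band. An entry is therefore nonzero exactly when its value at \(v=1\) is nonzero. At \(v=1\), the action~\eqref{eq:action} does not involve the order of the colors. This proves~\ref{ent:positive}. Part~\ref{ent:reverse} holds for \(C_s\) by~\eqref{eq:action}, hence for every integer polynomial in the \(C_s\).

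The matrix of \(C_s\) is symmetric, so the transpose of the matrix of \(C_w\) is that of \(C_{w^{-1}}\). The sum of the squares of the entries of \(C_w\) on \(V(c)\) is thus the trace of \(C_{w^{-1}}C_w\) on \(V(c)\). By Theorem~\ref{thm:cells}\ref{cells:a} and~\eqref{eq:young}, the trace on each constituent \(M^\nu\) has lowest exponent at least \(-2a(\nu)\geq-2a(\mu)\). There is no cancellation among the squares, which gives the lower bound in~\ref{ent:bound}. The upper bound follows from~\ref{ent:reverse}.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let \(X\) be positive, and let \(p<p'\) be colors with no color of \(c\) between them. Interchanging \(p\) and \(p'\) in both \(c\) and \(d\) increases \(\val X[d,c]\) by at most \(2\min\{\mu_p,\mu_{p'}\}\).
\end{lemma}

\begin{proof}
Use~\eqref{eq:restriction} with \(\{p,p'\}\) as one of the bands. The interchange preserves the band words and affects one factor in each term. By Lemma~\ref{lem:entries}, it replaces \(v\) by \(v^{-1}\) in that factor, whose exponents are at most \(\min\{\mu_p,\mu_{p'}\}\) in absolute value.
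\end{proof}

\subsection{Diagonal entries}

For a word \(c\), let \(e_i(c)\) be the number of distinct colors smaller than \(c_i\) among \(c_1,\ldots,c_{i-1}\), and set \(e(c):=\sum_ie_i(c)\). If the colors are positive integers, then \(e(c)\leq\sum_i(c_i-1)\).

\begin{lemma}\label{lem:diagonal}
For every positive \(X\) and every word \(c\),
\[
    \Delta(X)\leq\val X[c,c]+2e(c).
\]
\end{lemma}

\begin{proof}
Suppose that \(c'\) is obtained from \(c\) by changing one letter \(p\) to an unused color \(p^-\) immediately below \(p\). Apply~\eqref{eq:restriction} with \(B_j=\{p^-,p\}\). Since \(c^j\) is constant, only the terms with \(y_j=\id\) contribute to \(X[c,c]\), and they contribute the same amount to \(X[c',c']\). Hence \(X[c,c]\lc X[c',c']\).

Now treat the positions \(i=n,n-1,\ldots,1\) in turn. At step \(i\), give the \(i\)-th letter a color of its own as above. Then use Lemma~\ref{lem:exchange} to move this color down past the \(e_i(c)\) smaller colors that occur in the first \(i-1\) positions. Its multiplicity is one, so the step increases the lowest exponent of the diagonal entry by at most \(2e_i(c)\).

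After step \(i\), the first \(i-1\) letters have their original relative order. The remaining letters are smaller than all of these and are strictly decreasing. The final word \(c^*\) is therefore strictly decreasing. For such a word \(H_xc^*=x\cdot c^*\) for all \(x\), so \(X[c^*,c^*]=\tau(X)\).
\end{proof}

\subsection{The Robinson--Schensted entry}

\begin{lemma}\label{lem:leading}
For every \(w\in S_n\),
\[
    \val C_w\bigl[\row(\PP(w)),\row(\QQ(w))\bigr]=-a(w).
\]
\end{lemma}

\begin{proof}
Put \(\lambda=\lambda(w)\), and let \(c^0\) be the weakly decreasing word in which \(i\) occurs \(\lambda_i\) times. For a standard tableau \(T\) of shape \(\lambda\), let \(u_T\) be the permutation obtained by reading its rows from left to right, beginning with the bottom row. Then \(u_T\cdot c^0=\row(T)\), and \(u_T\) is the shortest permutation with this property. Moreover, \(\PP(u_T)=T\), and \(\QQ(u_T)\) depends only on \(\lambda\).

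Let \(\mathcal L\) be the \(\mathbb Z[v]\)-span of the rearrangements of \(c^0\). Each \(H_xc^0\) is a word multiplied by a nonnegative power of \(-v\). Hence
\[
    b_T:=C_{u_T}c^0\in\row(T)+v\mathcal L.
\]
Write \(\PP=\PP(w)\) and \(\QQ=\QQ(w)\), and expand
\[
    C_wb_{\QQ}=\sum_z\gamma_{w,u_{\QQ}}^z\,C_zc^0.
\]
A nonzero term has \(\lambda(z)\trianglelefteq\lambda\) by Theorem~\ref{thm:cells}\ref{cells:order}, and \(\lambda(z)\trianglerighteq\lambda\) by~\eqref{eq:kills} and~\eqref{eq:young}. Theorem~\ref{thm:cells} now shows that \(z=u_{\PP}\) and that
\[
    C_wb_{\QQ}=\gamma\,b_{\PP},\qquad\val\gamma=-a(w).
\]
By Lemma~\ref{lem:entries}\ref{ent:bound}, the operator \(v^{a(w)}C_w\) preserves \(\mathcal L\). On \(\mathcal L/v\mathcal L\) it sends \(\row(\QQ)\) to a nonzero multiple of \(\row(\PP)\), which is the assertion.
\end{proof}

\begin{example}
For \(w=3412\) we have \(C_w=C_{s_2}C_{s_1}C_{s_3}C_{s_2}\), and both tableaux have row word \(1122\). From~\eqref{eq:action},
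\[
    C_w\,1122=2211+v^{-1}\,2121+v^{-1}\,1212+v^{-2}\,1122.
\]
The first term illustrates Proposition~\ref{prop:restriction}\ref{res:pattern}. The last illustrates Lemma~\ref{lem:leading}, since \(a(w)=2\). As \(e(1122)=2\), Lemma~\ref{lem:diagonal} gives \(\Delta(w)\leq2\). This agrees with \(\ell(w)=4\) and \(P_{\id,w}(q)=1+q\).
\end{example}

\subsection{Periodic words}

The \emph{periodic word} on the colors \(1,\ldots,k\) is the initial segment of \(12\cdots k\,12\cdots k\cdots\) of the required length. The case \(k=2\) of the next lemma is contained in the work of Rhoades and Skandera on Temperley--Lieb immanants~\cite{RS05,RS06}. The idea of balancing two factors at a time is due to Lam, Postnikov and Pylyavskyy~\cite{LPP07}.

\begin{lemma}\label{lem:periodic}
If \(C_w[d,c]\neq0\) for some words \(c,d\) with colors in \([k]\), then \(C_w[f,f]\neq0\) for the periodic word \(f\) on these colors.
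\end{lemma}

\begin{proof}
Fix \(p<p'\) in \([k]\). In each of \(c\) and \(d\), replace the subword formed by the letters \(p,p'\) with the alternating word \(pp'pp'\cdots\). We claim that the entry remains nonzero.

By Lemma~\ref{lem:entries}\ref{ent:positive}, we may assume that \(B_j=\{p,p'\}\) is a band. Choose a nonzero term of~\eqref{eq:restriction}. Then \(C_{y_j}\) acts nontrivially on words with two colors. The elements \(C_{s_is_{i+1}s_i}\) kill all such words, by~\eqref{eq:kills} and~\eqref{eq:young}. So Theorem~\ref{thm:FG} shows that \(C_{y_j}\) acts on them as a product of elements \(C_s\). Each \(C_s\) has entries in \(\NN\) and a nonzero diagonal entry at the alternating word. The same is then true of \(C_{y_j}\), and the claim follows.

Let \(N_p(t)\) be the number of occurrences of \(p\) among the first \(t\) letters of \(c\), and set
\[
    \Phi(c):=\sum_{t=1}^n\sum_{p=1}^k\Bigl(N_p(t)+\frac pk\Bigr)^2.
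\]
Among all nonzero entries with colors in \([k]\), choose one with \(\Phi(c)+\Phi(d)\) minimal. When \(N_p(t)+N_{p'}(t)\) is fixed, the two corresponding terms add up to a constant plus
\[
    \frac12\Bigl(N_p(t)-N_{p'}(t)-\frac{p'-p}k\Bigr)^2.
\]
Since \(0<(p'-p)/k<1\), this is minimal exactly when \(N_p(t)-N_{p'}(t)\in\{0,1\}\). The alternating word achieves this for every \(t\). By the claim and minimality, both \(c\) and \(d\) satisfy \(N_1(t)\geq\cdots\geq N_k(t)\geq N_1(t)-1\) for all \(t\). Hence \(c=d=f\).
\end{proof}

\section{Bounds for all permutations}\label{sec:all}

Here we prove Theorem~\ref{thm:all}, and then the deterministic estimate on which Theorem~\ref{thm:main} rests.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Partition the points of \(w\) into \(k\) increasing subsequences, and let \(c_i\in[k]\) be the index of the subsequence containing \((i,w(i))\). Proposition~\ref{prop:restriction}\ref{res:pattern}, with one color in each band, gives \(C_w[w\cdot c,c]=1\). By Lemma~\ref{lem:periodic}, \(C_w[f,f]\neq0\) for the periodic word \(f\).

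Let \(f'\) be obtained from \(f\) by reversing the order of the colors. Lemma~\ref{lem:entries}\ref{ent:reverse} gives
\[
    \val C_w[f,f]+\val C_w[f',f']\leq0.
\]
Moreover, \(e_i(f)+e_i(f')=\min\{i,k\}-1\). Averaging Lemma~\ref{lem:diagonal} over \(f\) and \(f'\) yields
\[
    \Delta(w)\leq\sum_{i=1}^n\bigl(\min\{i,k\}-1\bigr)=(k-1)n-\binom k2.
\]

For sharpness, take \(w=k\,(k+1)\cdots n\,(k-1)\cdots2\,1\). Its longest decreasing subsequence has length \(k\). It avoids \(3412\) and \(4231\), so \(P_{\id,w}(q)=1\) and
\[
    \Delta(w)=\ell(w)=(n-k+1)(k-1)+\binom{k-1}2=(k-1)n-\binom k2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:bands}
Divide the colors \(1,\ldots,mb\) into \(m\) bands of \(b\) consecutive colors. Let \(c,d\) be words in these colors such that \(\bar c\) can be turned into \(\bar d\) by at most \(L\) adjacent transpositions. Then, for every \(w\in S_n\),
\[
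    \Delta(w)\leq\val C_w[d,c]+2\sum_{i=1}^n(c_i-1)+L+3(b-1)n.
\]
\end{proposition}

\begin{proof}
We may assume that \(C_w[d,c]\neq0\) and that each transposition exchanges letters of different bands. If \(Y\) is positive and \(c_i\neq c_{i+1}\), then~\eqref{eq:action} gives
\[
    Y[d,c]\lc(YC_{s_i})[d,s_i\cdot c].
\]
Applying this at most \(L\) times produces a positive element \(X\) and a rearrangement \(c'\) of \(c\) with band word \(\bar d\), such that
\[
    \val X[d,c']\leq\val C_w[d,c],
    \qquad
    \Delta(w)\leq\Delta(X)+L.
\]
The second inequality is Lemma~\ref{lem:lipschitz}.

Let \(f\) be the word with band word \(\bar d\) whose subword \(f^j\) is the periodic word on the \(j\)-th band, for every \(j\). In the expansion~\eqref{eq:restriction} of \(X[d,c']\), choose a term \(y\) that attains the lowest exponent. All its factors are nonzero, so \(C_{y_j}[f^j,f^j]\neq0\) for all \(j\) by Lemma~\ref{lem:periodic}.

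By Lemma~\ref{lem:entries}\ref{ent:bound} and~\eqref{eq:amu}, the exponents of the old and the new \(j\)-th factor are at most \((b-1)n_j/2\) in absolute value. The coefficient \(g_y\) is the same in the expansions of \(X[d,c']\) and \(X[f,f]\). Hence
\[
    \val X[f,f]\leq\val X[d,c']+(b-1)n.
\]
Finally, \(f_i\leq c'_i+b-1\), so \(e(f)\leq\sum_i(c_i-1)+(b-1)n\). Lemma~\ref{lem:diagonal}, applied to \(X\) and \(f\), completes the proof.
\end{proof}

\section{The degree for random permutations}\label{sec:random}

This section contains the proof of Theorem~\ref{thm:main}. Let \(w\) be uniform in \(S_n\). Fix an integer \(m\geq2\), and put
\[
    \varepsilon:=m^{-4},\qquad
    b:=\lceil3\sqrt n/m\rceil,\qquad
    \rho:=\lceil3\sqrt{\varepsilon n}\,\rceil,\qquad
    M:=\lceil n^{1/3}\rceil.
\]
Limits are taken as \(n\to\infty\) with \(m\) fixed. For a random quantity, \(o(M)\) means that its ratio to \(M\) tends to zero in probability. Partition \([n]\) into intervals \(I_1,\ldots,I_K\) of sizes between \(M\) and \(2M\), called \emph{windows}.

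Give each point of \(w\) an independent random label, equal to \(0\) with probability \(1-\varepsilon\) and to each \(j\in[m]\) with probability \(\varepsilon/m\). Points labelled \(0\) are \emph{main points}, and the others are \emph{reserve points}. Let \(w'\in S_N\) be the pattern of the main points. Given the set of their positions and the set of their values, \(w'\) is uniform in \(S_N\).

By~\eqref{eq:lds} and the law of large numbers, the following hold with high probability, and we assume them from now on:
\begin{itemize}
    \item the shape of \(w'\) has at most \(mb\) rows;
    \item there are at most \(2\varepsilon n\) reserve points;
    \item no decreasing subsequence of reserve points is longer than \(\rho\).
\end{itemize}

Write \(\row(\QQ(w'))\) on the positions of the main points and \(\row(\PP(w'))\) on their values, both in increasing order. A main position or value has \emph{type} \(j\in[m]\) if the letter written on it lies in \(\{(j-1)b+1,\ldots,jb\}\). Define
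\begin{align*}
    \delta_j(i):={}&\#\{\text{main values of type \(j\) in \(I_i\)}\}\\
    &-\#\{\text{main positions of type \(j\) in \(I_i\)}\}.
\end{align*}
The two tableaux have the same shape, so \(\sum_i\delta_j(i)=0\) for each \(j\).

The first lemma is a routine consequence of Kerov's theorem. Compare the asymptotic determinism of row insertion proved by Romik and \'Sniady~\cite{RSn15}.

\begin{lemma}\label{lem:discrepancy}
We have \(\max_{i,j}|\delta_j(i)|=o(M)\).
\end{lemma}

\begin{proof}
In the Plancherel growth process, let \(\pi_t(h)\) be the conditional probability, given the first \(t\) steps, that \(r_{t+1}\leq h\). This event occurs exactly when the new box has content greater than \(\lambda^t_h-h\). Let \(F(y)\) be the mass of \([\Omega(y)-y,\infty)\) under the semicircle law. Then \(F\) is continuous and weakly increasing, \(F(0)=0\), and \(F=1\) on \([2,\infty)\).

By Theorem~\ref{thm:plancherel}\ref{pl:shape} and~\ref{pl:kerov}, almost surely \(\pi_t(\lceil y\sqrt t\,\rceil)\to F(y)\) for all \(y>0\). By monotonicity the convergence is uniform:
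\begin{equation}\label{eq:uniform}
    \sup_{h\geq1}\bigl|\pi_t(h)-F(h/\sqrt t)\bigr|\longrightarrow0
    \quad\text{almost surely}.
\end{equation}

Fix \(j\in[m]\). Set \(G(s):=F(3j/(m\sqrt s))\) for \(0<s\leq1\) and \(G(0):=1\), so that \(G\) is uniformly continuous. By~\eqref{eq:uniform},
\[
    \max_{\sqrt M\leq t\leq n}\bigl|\pi_t(jb)-G(t/n)\bigr|\longrightarrow0
\]
in probability. Let \(J\subseteq[n]\) be an interval with \(|J|\leq2M\). By Azuma's inequality, the number of \(t\in J\) with \(r_t\leq jb\) differs from \(\sum_{t\in J}\pi_{t-1}(jb)\) by more than \(M^{2/3}\) with probability at most \(2\exp(-M^{1/3}/4)\). There are at most \(n^2\) such intervals. Hence, uniformly in \(J\),
\begin{equation}\label{eq:local}
    \#\{t\in J:r_t\leq jb\}=|J|\,G(\max J/n)+o(M).
\end{equation}

The main positions in \(I_i\) carry the letters of \(\row(\QQ(w'))\) indexed by an interval \(J_i\). Chernoff's bound gives, uniformly in \(i\),
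\[
    |J_i|=(1-\varepsilon)|I_i|+o(M),
    \qquad
    \frac{\max J_i}n=(1-\varepsilon)\frac{\max I_i}n+o(1).
\]
By~\eqref{eq:local}, the number of main positions in \(I_i\) of type at most \(j\) is
\[
    (1-\varepsilon)|I_i|\,G\bigl((1-\varepsilon)\max I_i/n\bigr)+o(M),
\]
uniformly in \(i\). The same argument, applied to \(w^{-1}\), gives the same estimate for the main values. Taking differences proves the lemma.
\end{proof}

We now correct these discrepancies exactly, using the reserve points.

\begin{lemma}\label{lem:flow}
With high probability, the reserve points can be partitioned into sets \(D_1,\ldots,D_m\) such that, for all \(i\) and \(j\),
\begin{equation}\label{eq:flow}
\begin{split}
    &\#\{\text{points of \(D_j\) with position in \(I_i\)}\}\\
    &\qquad-\#\{\text{points of \(D_j\) with value in \(I_i\)}\}=\delta_j(i).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
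Let \(\Gamma_j\) be the directed multigraph on \([K]\) with one arc for each point labelled \(j\), going from the window of its position to the window of its value. For a nonempty proper subset \(S\subset[K]\), put \(\sigma:=\min\{|S|,K-|S|\}\) and \(A:=\bigcup_{i\in S}I_i\).

The number of points of \(w\) with position in \(A\) and value outside \(A\) is hypergeometric, with mean \(|A|(n-|A|)/n\geq\sigma M/2\). Each of these points is labelled \(j\) with probability \(\varepsilon/m\). Apply Chernoff's bound to the hypergeometric and then to the binomial variable \cite[Theorems~2.1 and~2.10]{JLR00}. This shows that at least \(\varepsilon\sigma M/(8m)\) arcs of \(\Gamma_j\) leave \(S\), except with probability at most
\[
    \exp(-\sigma M/16)+\exp\bigl(-\varepsilon\sigma M/(32m)\bigr).
\]
At most \(2n^\sigma\) sets \(S\) have a given \(\sigma\), and \(M/\log n\to\infty\). So with high probability the bound holds for all \(S\) and \(j\).

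Since \(\sum_i\delta_j(i)=0\), we have \(\sum_{i\in S}\delta_j(i)\leq\sigma\max_i|\delta_j(i)|\). By Lemma~\ref{lem:discrepancy}, with high probability
\[
    \sum_{i\in S}\delta_j(i)\leq\#\{\text{arcs of \(\Gamma_j\) leaving \(S\)}\}
    \qquad\text{for all \(S\) and \(j\)}.
\]
These are the cut conditions for a flow in \(\Gamma_j\) with unit capacities and net outflow \(\delta_j(i)\) at each vertex \(i\). By the max-flow min-cut theorem there is an integral such flow. It is a set of points labelled \(j\) that satisfies~\eqref{eq:flow}.

Take this set as \(D_j\) for \(j<m\), and let \(D_m\) consist of all remaining reserve points. Each window contains the positions of \(|I_i|\) points of \(w\) and the values of \(|I_i|\) points. Hence the sum of the equations~\eqref{eq:flow} over all \(j\in[m]\) holds automatically, and the case \(j=m\) follows from the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
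Fix a partition as in Lemma~\ref{lem:flow}. Each \(D_j\) is a union of \(\rho\) disjoint increasing subsequences, some possibly empty. Give these \(m\rho\) subsequences the colors \(mb+1,\ldots,mb+m\rho\), in the order of \(j\).

Define words \(c^*\) and \(d^*\) as follows. On the main positions, \(c^*\) is \(\row(\QQ(w'))\). On the main values, \(d^*\) is \(\row(\PP(w'))\). For a reserve point \((i,w(i))\), both \(c^*_i\) and \(d^*_{w(i)}\) are its color.

Apply Proposition~\ref{prop:restriction}\ref{res:pattern} with \([mb]\) as one band and each reserve color as a band by itself. The patterns are \(w'\) and identity permutations. Together with Lemma~\ref{lem:leading}, this gives
\[
    \val C_w[d^*,c^*]\leq-a(w').
\]

Next, reorder the colors so that the \(\rho\) colors of \(D_j\) come immediately after the main color \(jb\), for each \(j\). Each reserve color has to pass at most \(mb\) main colors, and the reserve colors have total multiplicity at most \(2\varepsilon n\). Number the colors \(1,\ldots,m(b+\rho)\) in their new order, and call the resulting words \(c\) and \(d\). Lemma~\ref{lem:exchange} gives
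\begin{equation}\label{eq:val-final}
    \val C_w[d,c]\leq-a(w')+4\varepsilon mbn.
\end{equation}
Each main letter has increased by at most \(m\rho\), and each reserve letter is at most \(m(b+\rho)\). Hence
\begin{equation}\label{eq:sum-final}
    \sum_i(c_i-1)\leq a(w')+m\rho n+2\varepsilon m(b+\rho)n.
\end{equation}

Now use \(m\) bands of \(b+\rho\) consecutive colors. The \(j\)-th band consists of the main colors of type \(j\) and the colors of \(D_j\). By~\eqref{eq:flow}, the band words \(\bar c\) and \(\bar d\) contain each letter equally often in every window. Rearranging inside the windows turns one into the other by at most \(\sum_i\binom{|I_i|}2\leq Mn\) adjacent transpositions. Proposition~\ref{prop:bands}, with~\eqref{eq:val-final} and~\eqref{eq:sum-final}, therefore gives
\[
    \Delta(w)\leq a(w')+n\bigl(8\varepsilon m(b+\rho)+2m\rho+3(b+\rho)+M\bigr).
\]
After division by \(\sqrt n\), the expression in parentheses tends to
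\[
    \frac{24}{m^4}\Bigl(1+\frac1m\Bigr)+\frac6m+\frac9m+\frac9{m^2}<\frac{30}m.
\]
Moreover, \(a(w')\leq(\kappa+o(1))n^{3/2}\) in probability, by Theorem~\ref{thm:plancherel}\ref{pl:romik} and \(N\leq n\). So with high probability
\[
    \Delta(w)\leq\Bigl(\kappa+\frac{30}m\Bigr)n^{3/2}.
\]
Here \(m\) is arbitrary. On the other hand, \(\Delta(w)\geq a(w)\) by Theorem~\ref{thm:Lusztig}, and \(a(w)/n^{3/2}\to\kappa\). Hence \(\Delta(w)/n^{3/2}\to\kappa\) in probability.

By Theorem~\ref{thm:all} and~\eqref{eq:lds}, the variables \(\Delta(w)/n^{3/2}\) have bounded second moments, so they also converge in mean. Finally, \(\ell(w)\) is distributed as a sum of independent uniform variables on \(\{0,\ldots,i-1\}\) for \(i\in[n]\). By the central limit theorem, \((\ell(w)-n^2/4)/n^{3/2}\) tends to a centered normal law of variance \(1/36\). The last assertion follows from \(2\deg P_{\id,w}=\ell(w)-\Delta(w)\).
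\end{proof}

\section{The intermediate exponents}\label{sec:support}

It remains to prove Theorem~\ref{thm:support}. For an interval \(J\subseteq[n]\), let \(w|^J\) be the pattern of the points of \(w\) with positions in \(J\). If \(J_1,\ldots,J_t\) are disjoint intervals, then
\begin{equation}\label{eq:product}
    \prod_{i=1}^tP_{\id,w|^{J_i}}(q)\lc P_{\id,w}(q).
\end{equation}
Indeed, let \(W'\) be the parabolic subgroup that permutes each \(J_i\) and fixes the other elements of \([n]\). If \(u\) is the shortest element of \(wW'\), then the left side equals \(P_{u,w}(q)\) by~\cite[Theorem~6]{BBr03}, and~\eqref{eq:monotone} applies.

\begin{lemma}\label{lem:prefix}
Let \(y\in S_N\), and set \(D(i):=\deg P_{\id,y|^{[i]}}\). Then \(D(i+1)\leq D(i)+i\) for \(i<N\). Consequently, for each integer \(j\) with \(0\leq j\leq D(N)\), there is an \(i\) with \(0\leq j-D(i)<N\).
\end{lemma}

\begin{proof}
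Put \(x:=y|^{[i+1]}\) and \(x':=y|^{[i]}\), and regard \(x'\) as an element of \(S_{i+1}\). Then \(x=ux'\), where \(\ell(u)=\ell(x)-\ell(x')\leq i\). Multiplying \(C_{x'}\) on the left by the \(C_s\) along a reduced word for \(u\) gives a positive element in which \(C_x\) has coefficient one. By Lemma~\ref{lem:lipschitz}, \(\Delta(x)\geq\Delta(x')-\ell(u)\). This says that \(D(i+1)\leq D(i)+\ell(u)\). For the second assertion, take the largest \(i\) with \(D(i)\leq j\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Put \(h:=\lceil4\sqrt n\,\rceil\), and divide \([n]\) into three consecutive intervals of sizes \(n-101h\), \(h\) and \(100h\). Let \(y\) and \(z\) be the patterns of \(w\) on the first two.

The permutation \(z\) is uniform in \(S_h\) and \(h^2/8\geq2n\). So Theorem~\ref{thm:main} gives \(\deg P_{\id,z}\geq n\) with high probability. Divide the third interval into \(25h\) blocks of four positions. Their patterns are independent and uniform in \(S_4\). Hence with high probability at least \(h\) of them equal \(3412\), whose polynomial is \(1+q\).

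Assume both events, and let \(0\leq j\leq\deg P_{\id,y}\). Applying Lemma~\ref{lem:prefix} to \(y\) and then to \(z\), we can write
\[
    j=\deg P_{\id,y|^{[i]}}+\deg P_{\id,z|^{[i']}}+j',
    \qquad 0\leq j'<h.
\]
By~\eqref{eq:product},
\[
    P_{\id,y|^{[i]}}(q)\,P_{\id,z|^{[i']}}(q)\,(1+q)^h\lc P_{\id,w}(q),
\]
so \([q^j]P_{\id,w}(q)>0\). Finally, Lemma~\ref{lem:prefix} applied to \(w\) gives \(\deg P_{\id,y}\geq\deg P_{\id,w}-101hn\), and \(101hn\leq405\,n^{3/2}\) for large \(n\).
\end{proof}

\begin{thebibliography}{BMS26}

\bibitem[BB93]{BB93}
A.~Beilinson and J.~Bernstein, \emph{A proof of Jantzen conjectures}, I.~M.~Gelfand Seminar, Adv. Soviet Math. 16, Part~1, Amer. Math. Soc., 1993, 1--50.

\bibitem[BMS26]{BMS26}
A.~Bhattacharya, A.~Mishra, and S.~Srivastava, \emph{On factorization of matrix of Kazhdan--Lusztig polynomials}, arXiv:2602.19508.

\bibitem[BBr03]{BBr03}
S.~Billey and T.~Braden, \emph{Lower bounds for Kazhdan--Lusztig polynomials from patterns}, Transform. Groups 8 (2003), 321--332.

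\bibitem[BLZ26]{BLZ26}
G.~Burrull, Z.~A.~Li, and S.~Zeng, \emph{Kazhdan--Lusztig polynomials for permutations with \(P_{\mathrm{id},w}(1)=3\) and irreducible singular locus}, arXiv:2610.32832.

\bibitem[Deo87]{Deo87}
V.~Deodhar, \emph{On some geometric aspects of Bruhat orderings II. The parabolic analogue of Kazhdan--Lusztig polynomials}, J. Algebra 111 (1987), 483--506.

\bibitem[FG97]{FG97}
C.~K.~Fan and R.~M.~Green, \emph{Monomials and Temperley--Lieb algebras}, J. Algebra 190 (1997), 498--517.

\bibitem[GG24]{GG24}
C.~Gaetz and Y.~Gao, \emph{On the minimal power of \(q\) in a Kazhdan--Lusztig polynomial}, Adv. Math. 457 (2024).

\bibitem[Gec06]{Gec06}
M.~Geck, \emph{Kazhdan--Lusztig cells and the Murphy basis}, Proc. London Math. Soc. 93 (2006), 635--665.

\bibitem[GH07]{GH07}
I.~Grojnowski and M.~Haiman, \emph{Affine Hecke algebras and positivity of LLT and Macdonald polynomials}, preprint, 2007.

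\bibitem[Ir88]{Ir88}
R.~Irving, \emph{The socle filtration of a Verma module}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 47--65.

\bibitem[JLR00]{JLR00}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem[KL79]{KL79}
D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979), 165--184.

\bibitem[KL80]{KL80}
D.~Kazhdan and G.~Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. 36, Amer. Math. Soc., 1980, 185--203.

\bibitem[Ker93]{Ker93}
S.~V.~Kerov, \emph{Transition probabilities for continual Young diagrams and the Markov moment problem}, Funct. Anal. Appl. 27 (1993), 104--117.

\bibitem[LTV24]{LTV24}
A.~Lacabanne, D.~Tubbenhauer, and P.~Vaz, \emph{Big data approach to Kazhdan--Lusztig polynomials}, arXiv:2412.01283.

\bibitem[LS90]{LS90}
V.~Lakshmibai and B.~Sandhya, \emph{Criterion for smoothness of Schubert varieties in \(\mathrm{Sl}(n)/B\)}, Proc. Indian Acad. Sci. Math. Sci. 100 (1990), 45--52.

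\bibitem[LPP07]{LPP07}
T.~Lam, A.~Postnikov, and P.~Pylyavskyy, \emph{Schur positivity and Schur log-concavity}, Amer. J. Math. 129 (2007), 1611--1622.

\bibitem[Las95]{Las95}
A.~Lascoux, \emph{Polyn\^omes de Kazhdan--Lusztig pour les vari\'et\'es de Schubert vexillaires}, C. R. Acad. Sci. Paris S\'er. I Math. 321 (1995), 667--670.

\bibitem[LoS77]{LoS77}
B.~F.~Logan and L.~A.~Shepp, \emph{A variational problem for random Young tableaux}, Adv. Math. 26 (1977), 206--222.

\bibitem[Lus87]{Lus87}
G.~Lusztig, \emph{Cells in affine Weyl groups, II}, J. Algebra 109 (1987), 536--548.

\bibitem[Lus03]{Lus03}
G.~Lusztig, \emph{Hecke Algebras with Unequal Parameters}, CRM Monograph Series 18, Amer. Math. Soc., 2003.

\bibitem[RS05]{RS05}
B.~Rhoades and M.~Skandera, \emph{Temperley--Lieb immanants}, Ann. Comb. 9 (2005), 451--494.

\bibitem[RS06]{RS06}
B.~Rhoades and M.~Skandera, \emph{Kazhdan--Lusztig immanants and products of matrix minors}, J. Algebra 304 (2006), 793--811.

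\bibitem[Rom05]{Rom05}
D.~Romik, \emph{The number of steps in the Robinson--Schensted algorithm}, Funct. Anal. Appl. 39 (2005), 152--155.

\bibitem[Rom15]{Rom15}
D.~Romik, \emph{The Surprising Mathematics of Longest Increasing Subsequences}, Cambridge Univ. Press, 2015.

\bibitem[RSn15]{RSn15}
D.~Romik and P.~\'Sniady, \emph{Jeu de taquin dynamics on infinite Young tableaux and second class particles}, Ann. Probab. 43 (2015), 682--737.

\bibitem[VK77]{VK77}
A.~M.~Vershik and S.~V.~Kerov, \emph{Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tables}, Soviet Math. Dokl. 18 (1977), 527--531.

\bibitem[Woo09]{Woo09}
A.~Woo, \emph{Permutations with Kazhdan--Lusztig polynomial \(P_{\mathrm{id},w}(q)=1+q^h\)}, with an appendix by S.~Billey and J.~Weed, Electron. J. Combin. 16 (2009), no.~2, R10.

\end{thebibliography}

\end{document}
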